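# Colored Orthogonal Range Reporting in the Space of Uncolored Reporting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We store $n$ colored points so that the $k$ distinct colors in an axis-parallel query box can be listed quickly. In the plane we obtain the optimal query time $O(\log\log U+k)$ with $O(n\log^{\varepsilon}n)$ words. The best previous space bound was $O(n\log^{3/4+\varepsilon}n)$, due to Chan and Nekrich. In three dimensions we reduce their space bound from $O(n\log^{9/5+\varepsilon}n)$ to $O(n\log^{1+\varepsilon}n)$, with worst-case query time $O(\log\log U+\log\log n\log\log\log n+k)$. Both space bounds equal the best known for ordinary, uncolored range reporting.

## 1. Introduction

Write $[m]=\{0,\dots,m-1\}$. We are given $n$ points in $[U]^d$, each with a color in $[n]$. A query is an axis-parallel box $Q$, and its answer is the set of the $k$ distinct colors occurring in $Q$. The model is the word RAM with $\Omega(\log U)$-bit words, where $U\ge n$. Throughout, $\varepsilon>0$ is an arbitrarily small constant.

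Uncolored reporting is the special case in which all colors differ. Its space-efficient solutions do not extend directly, because one color can be found many times. Chan, He and Nekrich [CHN, §1.1] point out that even the planar colored case remains open. The best bounds are as follows, with $O(\cdot)$ omitted.

| $d$ | Source | Space (words) | Query time |
|---|---|---|---|
| 2 | Larsen–van Walderveen [LW], Nekrich [N] | $n\log n$ | $\log\log U+k$ |
| 2 | Chan–Nekrich [CN] | $n\log^{3/4+\varepsilon}n$ | $\log\log U+k$ |
| 2 | **Theorem 1** | $n\log^{\varepsilon}n$ | $\log\log U+k$ |
| 2 | *uncolored* [ABR] | $n\log^{\varepsilon}n$ | $\log\log U+k$ |
| 3 | Chan–Nekrich [CN] | $n\log^{9/5+\varepsilon}n$ | $\log n/\log\log n+k$ |
| 3 | Chan–He–Nekrich [CHN] | $n\log^{2+\varepsilon}n$ | $\log\log U+k\log\log n$, expected |
| 3 | **Theorem 2** | $n\log^{1+\varepsilon}n$ | $\log\log U+\log\log n\cdot\log(k+2)+k$ |
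| 3 | *uncolored* [CLP] | $n\log^{1+\varepsilon}n$ | $\log\log U+k$ |

**Theorem 1.** Planar colored range reporting can be solved with

- (a) $O(n\log^\varepsilon n)$ words and query time $O(\log\log U+k)$;
- (b) $O(n\log\log n)$ words and query time $O(\log\log U+k\log\log n)$;
- (c) $O(n)$ words and query time $O(\log\log U+(1+k)\log^\varepsilon n)$.

**Theorem 2.** Three-dimensional colored range reporting can be solved with $O(n\log^{1+\varepsilon}n)$ words and query time
$$O(\log\log U+\log\log n\cdot\log(k+2)+k).$$
This is always $O(\log\log U+\log\log n\log\log\log n+k)$.

The main results are Theorems 1(a) and 2. Parts (b) and (c) follow from the same construction and match the other two planar uncolored bounds of Chan, Larsen and Pătraşcu [CLP]. All queries are deterministic and their bounds are worst-case. Preprocessing takes expected polynomial time, which we do not optimize.

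The term $\log\log U$ is the cost of predecessor search, which is unavoidable in near-linear space [PT]. Fusion trees can replace it by $\log n/\log\log n$, so Theorem 2 subsumes both earlier three-dimensional bounds. We do not prove that the space bounds are optimal. Improving their exponents would improve the best known uncolored bounds.

### The idea

We start from the top-$k$ document index of Hon, Shah and Thankachan [HST]. It avoids duplicates by linking occurrences of the same document, but it does not store the links explicitly. Each link is classified as *near* or *far* and receives a short depth label. Only a range-maximum index is kept over the scores, and the discarded fields are recomputed from one shared structure when needed.

We apply this to links between points of the same color, a standard tool in colored searching [GJS]. The obstacle is that recomputation is now a geometric search, which is too slow to perform for each output. We therefore group the links so that a query inspects polylogarithmically many groups, *each with at most $k$ candidates*. Labels of $O(\log\log n)$ bits then decide all but a $1/\mathrm{polylog}\,n$ fraction of the candidates (Lemma 3). Only that fraction needs the slow search.

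This gives time $O(\mathrm{polylog}\,n+k)$. Small outputs are handled separately, in the manner of filtering search [Ch], using sampled answer lists as in [HSV, HST].

## 2. Preliminaries

After $O(1)$ predecessor searches we may work in *rank space*, where each coordinate is a bijection from the points to $[n]$. We pad with points outside all queries so that $n=2^L$, and we assume $n$ is large. Fix a small constant $\delta>0$ and put
$$\beta=\lceil L^\delta\rceil,\qquad R=L^7,\qquad K=L^{34}.$$
Let $G$ be the least power of two that is at least $KL^2$.

Our procedures may list a color several times. Repetitions are removed at the end with a scratch array of $n$ bits, which is then cleared. This takes time proportional to the length of the list. A structure is *capped* if it is allowed to give up, but only when $k\ge K$.

### Intervals

Let $t{\downarrow}i=2^i\lfloor t/2^i\rfloor$. For $s\ne t$, let $\mathrm{lev}(s,t)$ be the index of the highest bit in which $s$ and $t$ differ.

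- An interval $[a{\downarrow}f,a)$ is **anchored**. It is the disjoint union of its **pieces** $A_i=[a{\downarrow}(i+1),a{\downarrow}i)$, taken over the 1-bits $i<f$ of $a$. An element $t$ lies in the piece with $i=\mathrm{lev}(t,a)$.
- An interval $[u,c)$ is an **$h$-prefix** if $2^h\mid u$ and $c\le u+2^h$. In particular, $[a{\downarrow}f,a)$ is an $f$-prefix.
- A pair $0\le s<f\le L$ is **canonical** if, for some $e\ge0$, we have $\beta^{e+1}\mid s$ and $f-s\in\{\beta^e,2\beta^e,\dots,(\beta-1)\beta^e\}$.
- The anchored interval $[a{\downarrow}f,a)$ is **short** if $2^s\mid a$ for some canonical pair $(s,f)$.

There are $O(1)$ possible values of $e$. Hence each $i$ lies in $[s,f)$ for only $O(\beta)$ canonical pairs. Let $H(i)$ be the set of the values $f$ in these pairs. Then $|H(i)|=O(\beta)$, and every piece $A_i$ of a short interval $[a{\downarrow}f,a)$ satisfies $f\in H(i)$. This grouping of levels is modeled on the skip pointers of [CLP].

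**Lemma 1.** Apart from its first and last elements, any interval of $[n]$ is the union of an anchored interval and the mirror image of one under $t\mapsto n-1-t$. Every anchored interval is the union of $O(1)$ short intervals.

*Proof.* Let $\alpha<a$ be the first and last elements, and let $f=\mathrm{lev}(\alpha,a)$. The interior is $(\alpha,a{\downarrow}f)\cup[a{\downarrow}f,a)$. The first part is the mirror image of $[\alpha'{\downarrow}f,\alpha')$, where $\alpha'=n-1-\alpha$.

For the second claim, write $f$ in base $\beta$ and add its nonzero terms, most significant first. This gives partial sums $0=f_0<\dots<f_r=f$ with $r=O(1)$. Each pair $(f_{t-1},f_t)$ is canonical, so the intervals $[a{\downarrow}f_t,a{\downarrow}f_{t-1})$ are short. ∎

We build all structures for every mirror image of the input. The first and last elements of an interval account for two points, which we test directly. Thus, at constant-factor cost, any side of the query may be assumed anchored or short.

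### Known tools

**F1 (ball inheritance [CLP, Lemma 2.2]).** Fix a coordinate, say $x$, and any total order $\prec$ on the points. For $0\le h\le L$, consider the list of all points sorted lexicographically by $(x{\downarrow}h,\prec)$. Any entry of any of these lists can be retrieved in time $O(\tau)$ using $O(S)$ words in total, for each of
$$(S,\tau)=(nL^\delta,1),\qquad(n\log L,\log L),\qquad(n,L^\delta).$$

**F2 ([GORR], as stated in [CLP, §2.2]).** A sorted array of $m$ integers of $O(L)$ bits has an index of $O(m\log L)$ bits that supports predecessor search in $O(\log L)$ time plus $O(1)$ accesses to the array.

**F3.** An increasing sequence of $m$ elements of $[n]$ can be stored in $O(m\log(2n/m))$ bits with constant-time access (Elias–Fano coding; see [GORR]). An array of length $m$ has an $O(m)$-bit index that returns the position of a range minimum in constant time without reading the array [FH].

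**F4.** For $m$ points in three dimensions, $O(m)$ words suffice for each of the following tasks.

- (a) Report the distinct colors in a query orthant in $O(\log m+k)$ time. This combines [R] and [CNRT]; see [CHN, §1.1]. The map $(x,y)\mapsto(x,-x,y)$ shows that it also covers planar three-sided queries.
- (b) If the coordinates are at most $n$, find one point dominating a query point, or report that none exists, in $O(\log L)$ time. This is planar orthogonal point location [C] in the projection of the maxima.

**F5 (color test).** Given a color and a box, we can decide in $O(L)$ time whether the color occurs in the box. This needs $O(n)$ words in two dimensions and $O(nL^{1+\delta})$ words in three: store each color class in its own emptiness structure from [CLP].

These results require only logarithmic word size. When we use one on a small instance in its own rank space, we pack its words into fields just wide enough for its coordinates and addresses. Lookup tables are shared.

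**Lemma 2 (block tables).** Let a sequence of at most $n$ colored points be cut into blocks. Each point has a height, and some points are marked. There is a capped structure with $O(KL^2)$ bits per block for the following query: given a run of consecutive blocks and a number $c$, list the $k$ colors of the marked points in the run that have height less than $c$. Its query time is $O(1+k)$.

*Proof.* For every run whose length is a power of two, order the colors by their lowest marked point in the run. Store the first $K$ colors, or all if there are fewer, together with those heights.

Cover the query run by two such runs and scan both lists up to height $c$. Give up if $K$ entries of one list qualify. ∎

## 3. Filtering without storing the fields

Let $[n]$ be partitioned into intervals called *cells*. We are given $M\le n^{O(1)}$ *records*. Each has a *handle* in $[n]$, a *key*, and three *attributes*. Keys and attributes are $O(L)$-bit integers. A record belongs to the cell containing its handle. We assume that records in earlier cells have smaller keys.

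A query specifies an interval for the key and an interval for each attribute. It must be **aligned**: no cell may contain both a record whose key is below the key interval and a record whose key is not.

A record is a *candidate* if its key lies in the key interval. A candidate is a *match* if its attributes also lie in their intervals.

**Lemma 3 (filter).** There is a structure of $O(M\log L+n/R)$ bits with the following behavior. For an aligned query with $N$ candidates, it lists the handles of two disjoint sets of records, called *sure* and *doubtful*, such that:

1. every sure record is a match, and every match is sure or doubtful;
2. there are $O(N/R+R^4)$ doubtful records;
3. the time is $O(N/R+R^4)$ plus $O(1)$ per sure record.

*Proof.* **Chunks.** Put $B=R^5$ and sort the records by key. Call a cell *large* if it has at least $B$ records. Cut the records of each large cell into chunks of sizes $B,2B,4B,\dots$. Cut each maximal run of the remaining records into chunks of size $B$. In both cases the last chunk may be shorter.

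Among any three consecutive chunks, one has at least $B$ records. Hence there are $O(1+M/B)$ chunks.

**Labels.** Consider a chunk of $s$ records and one of the four fields, that is, the key or an attribute. Sort the chunk by this field and cut it into at most $R$ *buckets* of at most $\lceil s/R\rceil$ records. Store the minimum and maximum of each bucket.

The *label* of a record is the 4-tuple of its buckets. For each of the at most $R^4$ labels, store the handles of the chunk's records with that label in sorted order. The first handle is explicit. Each later gap $g\ge0$ is Elias-$\gamma$ coded in $O(\log(2+g))$ bits, which permits sequential decoding in constant time per handle. Nothing else about an individual record is stored.

**Space.** Bucket boundaries, first handles and pointers take $O(R^4L)=O(B)$ bits per chunk. Their total is $O(M+B)$, and $B=O(n/R)$.

The *span* of a chunk is the union of all cells from that of its first record to that of its last. A large cell lies in $O(L)$ spans, and any other cell lies in at most two. The spans therefore have total length $O(nL)$. The gaps of one list sum to at most the length of its chunk's span, so all gaps together sum to $O(nLR^4)$.

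For $W=LR^5$ we have $\log(2+g)=O(\log W+g/W)$. Summing over all gaps gives $O(M\log L+n/R)$ bits.

**Chunks visited.** By binary search, find the chunks whose range of keys meets the key interval. Only the first and the last of these can contain non-candidates.

Suppose the first contains a key below the interval. It also contains a key that is not below it. By alignment it does not lie within one cell, so its size is at most $B$.

Suppose the last has more than $B$ records. Then it is a non-first chunk of a large cell. By alignment, no key of that cell is below the interval. The preceding chunk therefore consists of candidates, and it is at least half as large.

So the visited chunks hold $O(N+B)$ records, and there are $O(1+N/B)$ of them.

**Answering.** In a visited chunk, compare the range of each bucket with the query interval for its field. The bucket is *inside* if its range is contained in the interval, *outside* if the two are disjoint, and *straddling* otherwise. Each field has at most two straddling buckets.

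Now examine all labels. Skip those with an outside bucket. List the records of a label with four inside buckets as sure, and those of any remaining label as doubtful. This gives property 1.

A chunk of size $s$ contributes at most $8\lceil s/R\rceil$ doubtful records, which gives property 2. Examining labels takes $O(R^4(1+N/B))=O(R^4+N/R)$ time, which gives property 3. ∎

In our applications, a handle is a position in a list from F1, and every match certifies that the color at that position occurs in $Q$. We *resolve* a filter query as follows. For a sure handle, we report its color. For a doubtful handle, we report its color if the color test F5 succeeds on $Q$. This reports the colors of all matches and no color absent from $Q$. It takes time
$$O(\tau\cdot\#\text{matches}+LN/R+LR^4).\tag{1}$$

## 4. Two dimensions

We store the color test and, by F1, the lists $X_i$ sorted by $(x{\downarrow}i,y)$ and $Y_h$ sorted by $(y{\downarrow}h,x)$. These shared structures take $O(S)$ words.

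**Proposition 4.** For a fixed $h$, an additional $O(n\log L)$ bits suffice to answer every query whose $y$-interval is an $h$-prefix $[u,c)$ in time $O(\log L+(1+k)\tau)$.

*Proof.* We give a capped structure with this query time and an uncapped structure with time $O(K+k\tau)$. The second is used only when the first gives up, in which case $k\ge K$.

**The capped structure.** Cut $Y_h$ into blocks of $G$ points. Apply Lemma 2 with height $y$ and all points marked. This takes $O(n)$ bits.

For each block, build the three-sided structure F4(a). Its coordinates are position in the block and rank of $y$ in the block. Each color is renamed as the position of one of its points in the block. Also store the permutation sorting the block by $y$, and an index F2 on these $y$-values. Since $\log G=O(\log L)$, all this takes $O(\log L)$ bits per point. Finally, store an index F2 on $Y_h$.

The points with $y{\downarrow}h=u$ and $x$ in the query interval are contiguous in $Y_h$, and F2 locates them. They occupy a run of whole blocks and parts of at most two further blocks. Lemma 2 handles the run. In each end block, convert $c$ to a local rank, query the local structure, and translate its output through $Y_h$. The total time is $O(\log L+(1+k)\tau)$.

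**Links.** For a point $p$, consider the points $q$ of the same color with $y(p){\downarrow}h\le y(q)<y(p)$. Among their $x$-coordinates, let $x^-(p)$ and $x^+(p)$ be the predecessor and successor of $x(p)$. Define
$$\lambda(p)=\mathrm{lev}(x^-(p),x(p)),\qquad \rho(p)=\mathrm{lev}(x(p),x^+(p)),$$
with value $L$ when the neighbor does not exist.

By Lemma 1, assume $Q=[a{\downarrow}f,a)\times[u,c)$. Call the lowest point of each color in $Q$ its *witness*. A point $p\in Q$ is a witness exactly when neither $x^-(p)$ nor $x^+(p)$ lies in $[a{\downarrow}f,a)$.

Let $x(p)\in A_i$. The condition on $x^-(p)$ is equivalent to $\lambda(p)\ge f$. The condition on $x^+(p)$ holds if $\rho(p)>i$ and fails if $\rho(p)<i$. So the witnesses in $A_i\times[u,c)$ are exactly the points there with $\lambda\ge f$ that are of one of two kinds:

- *far*: $\rho>i$;
- *near*: $\rho=i$ and $x^+\ge a$.

**Far witnesses.** For each pair $(\lambda,\rho)$, store the positions in $Y_h$ of the points with these values, and a range-minimum index on their $y$-coordinates (F3). At most $(L+1)^2$ sequences partition $[n]$, so by concavity they take $O(n\log L)$ bits.

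Fix a piece $A_i$ and a pair with $\lambda\ge f$ and $\rho>i$. The points of its sequence that lie in $A_i\times[u,u+2^h)$ are contiguous, and we find them by binary search. Retrieve the lowest of them. If it is below $c$, report its color and recurse on both sides of it.

Every point reported is a different witness. The total time is $O(L^4\tau+k\tau)$.

**Near witnesses.** For each pair $(\lambda,i)$ with $i<L$, build a filter. It has one record for each point $p$ with $\lambda(p)=\lambda$ and $\rho(p)=i$. The handle and the key are both the position of $p$ in $X_i$. The only attribute used is $x^+(p)$. Cells are singletons, so every query is aligned. The filters take $O(n\log L+L^2n/R)=O(n\log L)$ bits.

For each piece $A_i$ and each $\lambda\ge f$, query filter $(\lambda,i)$ with the condition $x^+\ge a$. The key interval is the range of $X_i$ occupied by $A_i\times[u,c)$, found by binary search. The matches are exactly the near witnesses.

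Every candidate has $\lambda>i$ and $\rho=i$, so neither of its neighbors lies in $A_i$. It is therefore the lowest point of its color in $A_i\times[u,c)\subseteq Q$. Hence each filter query has $N\le k$.

By (1), resolving all $O(L^2)$ queries takes time $O(k\tau+L^3k/R+L^3R^4)=O(k\tau+K)$. ∎

**Proof of Theorem 1.** For (a) and (b), store Proposition 4 for every $h$. This takes $O(nL\log L)$ bits, or $O(n\log L)$ words. By Lemma 1, a query reduces to $O(1)$ queries of the required form. Use the first and second trade-offs of F1, respectively.

For (c), use the third trade-off, and store Proposition 4 only when $h$ is a multiple of $\pi=\lceil\delta\log L\rceil$. This takes $O(nL)$ bits. Given an anchored $y$-interval $[c{\downarrow}f,c)$, put $h=\pi\lfloor f/\pi\rfloor$. The interval is a union of at most $2^\pi=O(L^\delta)$ $h$-prefixes. The time in rank space is therefore $O((1+k)L^{2\delta})$. Take $\delta\le\varepsilon/2$. ∎

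## 5. Three dimensions: many colors

**Proposition 5.** In three-dimensional rank space, $O(nL\beta^3)$ words suffice to answer queries in time $O(K+k)$.

We need the standard decomposition of the complement of a union of orthants (compare [KRSV]), with two extra properties. All boxes below are sets of integer points, and "dominates" means coordinatewise $\ge$.

**Lemma 6.** Let $\Omega=[x_1,x_2)\times[y_1,y_2)\times[0,t)$, and let $T$ be a set of triples that dominate $(x_1,y_1,0)$. The points of $\Omega$ that dominate no triple of $T$ can be partitioned into at most $2|T|+1$ nonempty boxes $[a_1,a_2)\times[y_1,b_2)\times[h_1,h_2)$ such that:

1. boxes with overlapping third intervals have disjoint first intervals;
2. if $a_1>x_1$, then $T$ contains a triple $(a_1,b_2,\eta)$ with $\eta\le h_1$.

*Proof.* The slice at third coordinate $h$ is $\{(a,b):b<\varphi_h(a)\}$, where
$$\varphi_h(a)=\min\bigl(\{y_2\}\cup\{\gamma:(\alpha,\gamma,\eta)\in T,\ \alpha\le a,\ \eta\le h\}\bigr).$$
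This function is non-increasing in $a$. A *step* is a maximal interval on which it is constant, together with its value.

Insert the triples in order of $\eta$. Each insertion creates at most two steps: one shortened step and one of value $\gamma$. Each step, over its lifetime, gives a box, and we discard the empty boxes.

Steps that exist simultaneously are disjoint, which gives property 1. If $a_1>x_1$, then $\varphi_{h_1}$ drops to $b_2$ at $a_1$, which gives property 2. ∎

**Proof of Proposition 5.** By Lemma 1, assume
$$Q=[a{\downarrow}f,a)\times[b{\downarrow}f',b)\times[u,c),$$
where the first two intervals are short and the third is an $h$-prefix. The *witness* of a color is its point of least $z$ in $Q$.

We store the color test. For all $0\le \ell,j\le L$, we also store the list $Z_{\ell,j}$ of all points sorted by $(y{\downarrow}j,x{\downarrow}\ell,z)$. This needs one instance of F1 for each $\ell$. With $\tau=1$, the total is $O(nL^{1+\delta})$ words.

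**Step 1: when is a point a witness?** A *type* is a tuple $\theta=(i,f,j,f')$ with $f\in H(i)$ and $f'\in H(j)$. There are $O(L^2\beta^2)$ types. A point $p$ is *eligible* for $\theta$ if bit $i$ of $x(p)$ and bit $j$ of $y(p)$ are both 0. For an eligible pair $(p,\theta)$ put
$$x_0=x(p){\downarrow}f,\qquad x_1=x(p){\downarrow}i+2^i,\qquad x_2=x_1+2^i.$$
Define $y_0,y_1,y_2$ in the same way from $y(p)$, $j$ and $f'$. The *column* of $(p,\theta)$ is $[x_1-2^i,x_1)\times[y_1-2^j,y_1)$, with $z$ unrestricted. It contains $p$.

A *blocker* is a point $q$ of the same color as $p$ in $[x_0,x_2)\times[y_0,y_2)\times[0,z(p))$. Let $\eta(q)$ be the least $\eta$ with $z(q){\downarrow}\eta=z(p){\downarrow}\eta$. The *triple* of $q$ is
$$\bigl(\max(x(q)+1,x_1),\ \max(y(q)+1,y_1),\ \eta(q)\bigr).$$
Let $T(p,\theta)$ be the set of minimal triples, and fix one blocker for each. Let $F(p,\theta)$ be the set of points of $[x_1,x_2)\times[y_1,y_2)\times[0,L+1)$ that dominate no triple.

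Suppose $p\in Q$. Put $i=\mathrm{lev}(x(p),a)$ and $j=\mathrm{lev}(y(p),b)$. Because the intervals are short, $\theta=(i,f,j,f')$ is a type, and $p$ is eligible for it. Moreover,
$$x_0=a{\downarrow}f,\quad y_0=b{\downarrow}f',\quad a\in[x_1,x_2),\quad b\in[y_1,y_2),\quad z(p){\downarrow}h=u.$$
So a lower point of the same color lies in $Q$ exactly when it is a blocker whose triple is dominated by $(a,b,h)$. Hence
$$p\text{ is a witness}\iff(a,b,h)\in F(p,\theta).\tag{2}$$

**Step 2: counting minimal triples.** We claim that
$$\sum_{p,\theta}|T(p,\theta)|=O(nL^2\beta^2).\tag{3}$$
Call a blocker *$x$-inner* if $x(q)<x_1$, and *$x$-outer* otherwise. Define *$y$-inner* and *$y$-outer* likewise.

*Inner in both coordinates.* These triples have the form $(x_1,y_1,\eta)$, so at most one is minimal for each $(p,\theta)$.

*$x$-outer and $y$-inner.* These triples have the form $(\alpha,y_1,\eta)$ with $\alpha>x_1$. At most one is minimal for each $(p,\theta,\eta)$.

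Fix $p,j,f',\eta$. Suppose that two types, with first components $i<i'$, both have such a minimal triple. The blocker $q$ for the first type satisfies $x(q){\downarrow}(i+1)=x(p){\downarrow}(i+1)$, and hence $x(q){\downarrow}i'=x(p){\downarrow}i'$. For the second type, $q$ is thus a blocker that is inner in both coordinates and has the same $\eta$. This contradicts the minimality of the second triple.

So only one value of $i$, and $O(\beta)$ values of $f$, contribute. There are $O(nL^2\beta)$ choices of $(p,j,f',\eta)$, which gives the bound in (3).

*$x$-inner and $y$-outer.* This case is symmetric.

*Outer in both coordinates.* Here $q$ and $\theta$ determine $x_1=x(q){\downarrow}i$ and $y_1=y(q){\downarrow}j$, and hence the column. The point $p$ must be the lowest point of its color above $q$ in that column. Indeed, a point $p'$ of that color in the column with $z(q)<z(p')<z(p)$ would be inner in both coordinates and have $\eta(p')\le\eta(q)$, contradicting minimality.

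So $(q,\theta)$ determines $p$, and this case contributes $O(nL^2\beta^2)$. This proves (3).

**Step 3: records.** Decompose each $F(p,\theta)$ by Lemma 6. Every box $[a_1,a_2)\times[y_1,b_2)\times[h_1,h_2)$ becomes a record with *owner* $p$. By (3), there are $O(nL^2\beta^2)$ records.

Each record also gets an *origin* $o$, a point of the same color as $p$. If $a_1=x_1$, let $o=p$. Otherwise let $o$ be the blocker of the triple given by Lemma 6(2). This blocker is outer in both coordinates, because $a_1>x_1$ and $b_2>y_1$. It satisfies $x(o)=a_1-1$ and $\eta(o)\le h_1$. In both cases,
$$x(o){\downarrow}(i{+}1)=x(p){\downarrow}(i{+}1),\quad y(o){\downarrow}(j{+}1)=y(p){\downarrow}(j{+}1),\quad z(o){\downarrow}h_1=z(p){\downarrow}h_1.\tag{4}$$

Put $\ell=\mathrm{lev}(x(o),a_2-1)+1$, so that $\ell\le i+1$. Let $I$ be the dyadic interval of length $2^\ell$ containing $x(o)$. Its *midpoint* is the first element of its upper half. Then
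$$[a_1,a_2)\subseteq I,\quad\text{and }[a_1,a_2)\text{ contains the midpoint of }I.\tag{5}$$
The inclusion holds because $x(o)<a_1$ and $a_2-1\in I$. If $o=p$, the midpoint is $x_1=a_1$. Otherwise the midpoint is greater than $x(o)=a_1-1$ and at most $a_2-1$.

**Step 4: filters.** Build one filter for each tuple $(\theta,\ell,h_1,h_2)$, containing the records with these parameters.

- The handle is the position of the origin $o$ in $Z_{\ell,j+1}$.
- The key is $(y(o){\downarrow}(j+1),\,x(o){\downarrow}\ell,\,z(p))$, ordered lexicographically. Note that its last component comes from the owner.
- The attributes are $a_1$, $a_2$ and $b_2$.
- The cells are the maximal runs of $Z_{\ell,j+1}$ on which $(y{\downarrow}(j+1),x{\downarrow}\ell,z{\downarrow}h_1)$ is constant.

By the last equality in (4), records in earlier cells have smaller keys. There are $O(L^7)$ filters. By Lemma 3, together they take $O(nL^2\beta^2\log L+L^7n/R)$ bits, which is $O(nL\beta^3)$ words.

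**Step 5: queries.** Go through all 1-bits $i<f$ of $a$, all 1-bits $j<f'$ of $b$, all $\ell\le i+1$, and all $h_1\le h<h_2$. Query the filter $((i,f,j,f'),\ell,h_1,h_2)$ with the key interval
$$\{(b{\downarrow}(j+1),\,a{\downarrow}\ell,\,z):u\le z<c\}$$
and the conditions $a_1\le a<a_2$ and $b<b_2$. These $O(L^5)$ queries are aligned because $2^{h_1}\mid u$.

Consider a candidate with owner $p$. By (4) and $\ell\le i+1$, we have $x(p){\downarrow}(i+1)=a{\downarrow}(i+1)$ and $y(p){\downarrow}(j+1)=b{\downarrow}(j+1)$. Since $p$ is eligible, $\mathrm{lev}(x(p),a)=i$ and $\mathrm{lev}(y(p),b)=j$. Also $z(p)\in[u,c)$, so $p\in Q$.

By (2), the owner of every match is therefore a witness. Conversely, each witness has exactly one box containing $(a,b,h)$ for the type that $Q$ determines. By (4) and (5), its record is a match. So there are exactly $k$ matches in total, one for each color.

It remains to show that each filter query has $N\le k$. All its candidates have owners in the same column. The slice of $F(p,\theta)$ at $h$ is nonempty for each such owner $p$, so $p$ has no blocker that is inner in both coordinates and has $\eta\le h$. Thus $p$ is the lowest point of its color in that column with $z\in[u,c)$. Distinct owners consequently have distinct colors, all of which occur in $Q$.

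All candidates also share the same interval $I$, namely the one containing $a$. By (5), their first intervals all contain its midpoint. By Lemma 6(1), each owner has at most one candidate. Hence $N\le k$.

By (1), resolving all queries takes time $O(k+L^6k/R+L^6R^4)=O(k+K)$. ∎

## 6. Three dimensions: few colors

Put $\Phi(k)=\log L\cdot\log(k+2)+k$. In this section an *instance* is a set of $m\le n$ points in its own rank space $[m]^3$, with colors in $[m]$ and with $m$ a power of two. The parameters $L,\beta,K,G$ keep their global values.

**Lemma 7.** Colored orthant queries on an instance can be answered in time $O(\Phi(k))$ using $O(m\log(2m)\,\beta^5)$ bits.

*Proof.* For a *corner* $v\in\{0,\dots,m\}^3$, let $C(v)$ be the set of colors of the points that are smaller than $v$ in every coordinate. Up to mirroring, a query asks for $C(q)$ for some corner $q$.

Call $v$ *tight* if increasing any coordinate less than $m$ by one enlarges $C(v)$. Increasing coordinates greedily shows that every $q$ has a tight corner $v\ge q$ with $C(v)=C(q)$.

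**Counting tight corners.** For any $m'$ of the points and any $t\ge1$, there are $O((m'+1)t^3)$ tight corners with at most $t$ colors. We prove this by Clarkson–Shor sampling [CS], applied to colors as in [CHN].

Keep each color independently with probability $1/(t+1)$. For such a tight corner $v$, choose for each coordinate less than $m$ one color gained by increasing that coordinate. With probability at least $e^{-1}(t+1)^{-3}$, all chosen colors are kept and no color of $C(v)$ is kept. In that event $v$ is a maximal empty corner of the sample.

By Lemma 6, the empty corners of the sample are partitioned into at most $2m'+1$ boxes. Each box contains at most one maximal corner. Taking expectations proves the bound.

**Tables.** Let $V$ be a set of corners, each with at most $t$ colors. Its *table* stores $C(v)$ for each $v\in V$. For each $j\le t$, it also stores F4(b) on $V_j=\{v\in V:|C(v)|\le j\}$. This takes $O((|V|+1)t)$ words.

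Given $q$, use doubling and binary search to find the least $j$ such that $V_j$ contains a corner $v\ge q$, and return $C(v)$. The search *fails* if there is no such $j$. Since $v\ge q$ implies $C(v)\supseteq C(q)$, the table has two properties:

- If $k>t$, the search fails, in time $O(\log L\log(t+2))$.
- If $V$ contains some $v\ge q$ with $C(v)=C(q)$, the search returns exactly $C(q)$, in time $O(\Phi(k))$.

The *basic table* of a point set is the table of all its tight corners with at most $\beta$ colors. For $m'$ points it takes $O((m'+1)\beta^4)$ words. It answers queries with at most $\beta$ colors and fails on all others.

**The structure.** Store the basic table of the instance, and the structure F4(a).

For each power of two $t$ with $\beta<t\le2\min(L,m)$, assign the colors independently and uniformly to $\lceil6t/\beta\rceil$ groups. Store the basic table of each group's points.

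Call a tight corner $v$ of the whole instance *bad* for $t$ if $|C(v)|\le t$ and some group contains more than $\beta$ colors of $C(v)$. Each group receives at most $\beta/6$ of these colors in expectation. By a Chernoff bound, $v$ is bad with probability $O(t2^{-\beta})$.

Fix an assignment with $O(mt^42^{-\beta})$ bad corners, and store their table. Since $t\le 2\min(L,m)$, this table takes $O(mt^52^{-\beta}+t)=O(m)$ words.

In all we store $O(m\beta^4\log L)$ words of $O(\log(mL))$ bits, which is within the claimed bound.

**The query.** Try the basic table of the instance. If it fails, then $k>\beta$, and we try the values of $t$ in increasing order.

In round $t$, query the basic table of every group. If none fails, their union is the answer. Otherwise, query the table of bad corners. If $k\le t$, the tight corner above $q$ with color set $C(q)$ is bad, so this table returns $C(q)$. If $k>t$, it fails, and we go to the next round.

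Round $t$ takes $O((t/\beta)(\log^2L+\beta))=O(t)$ time and is reached only if $k>t/2$. So all rounds together take $O(k)$ time. If no round succeeds, then $k>\min(L,m)$. As $k\le m$, this means $k>L$, and F4(a) answers the query in $O(k)$ time. ∎

For $r\in\{0,1,2\}$, an *$r$-query* is a box in which $z$ is bounded on only one side, and at most $r$ of the coordinates $x,y$ are bounded on both sides.

**Lemma 8.** An instance has a capped structure for $r$-queries with $O(m\log(2m)\,\beta^{5+2r})$ bits and query time $O(\Phi(k))$.

*Proof.* We use induction on $r$. The case $r=0$ is Lemma 7.

For $r\ge1$, assume by symmetry that $x$ is bounded on both sides and that $z$ is bounded above. By Lemma 1, applied in $[m]$, assume the $x$-interval is a short interval $[a{\downarrow}f,a)$ with canonical pair $(s,f)$.

**The structure.** Store the lists $X_f$ sorted by $(x{\downarrow}f,y)$, with constant access time (F1) and an index F2 on each. This takes $O(m\log(2m)\beta)$ bits.

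For each canonical pair $(s,f)$ with $2^f\le m$, cut $X_f$ into blocks of
$$g=\min(2^f,\,2^{f-s}G)$$
points. The value $x{\downarrow}f$ is constant on each block.

Each block stores the structure for $(r-1)$-queries in its own rank space, with colors renamed as positions in the block. It also stores its sorting permutations and indexes F2. Query coordinates can then be converted in $O(\log L)$ time, and each output color can be translated in constant time.

If $g<2^f$, we also store block tables. For each of the $2^{f-s}$ multiples $t$ of $2^s$ in $[2^f]$, apply Lemma 2 with height $z$, marking the points with $x\bmod2^f<t$. These tables take $O(2^{f-s}KL^2)=O(g)$ bits per block.

**The query.** The points with $x{\downarrow}f=a{\downarrow}f$ and $y$ in the query interval are contiguous in $X_f$, and F2 locates them. They lie in at most two end blocks and a run of whole blocks between them. If $g=2^f$, they lie in a single block.

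The tables for $t=a\bmod2^f$ handle the run. In an end block, the condition $x\ge a{\downarrow}f$ holds automatically, so what remains is an $(r-1)$-query.

There are $O(1)$ subqueries, each on a subset of the points in the query box. The time is therefore $O(\Phi(k))$, and a subquery gives up only if $k\ge K$.

**Space.** We have $\log(2g)=O((f-s)\log L)$. So the pair $(s,f)$ costs $O(m(f-s)\log L\cdot\beta^{5+2(r-1)})$ bits. Every level lies in $[s,f)$ for $O(\beta)$ canonical pairs, so $\sum(f-s)=O(\beta\log m)$. As $\log L=O(\beta)$, the bound follows. ∎

**Proof of Theorem 2.** For every dyadic $z$-interval, store Lemma 8 with $r=2$ on the points whose $z$-coordinate lies in it. Also store their coordinates and colors explicitly, with indexes F2 for rank conversion. Every point belongs to $L+1$ such instances. The total is $O(nL^2\beta^9)$ bits, or $O(nL\beta^9)$ words.

An anchored $z$-interval is one-sided within a dyadic interval. By Lemma 1, we thus obtain a capped structure for arbitrary boxes with query time $O(\Phi(k))$. If it gives up, then $k\ge K$, and Proposition 5 answers the query in $O(k)$ time. Taking $\delta\le\varepsilon/9$ gives the stated space bound.

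Finally, if $k\le\log^2L$, then $\log(k+2)=O(\log\log L)$. Otherwise $\log L\cdot\log(k+2)=O(k)$. Hence $\Phi(k)=O(\log L\log\log L+k)$. ∎

## 7. Consequences and remaining questions

For constant $d\ge4$, build a range tree of degree $\lceil\log^\delta n\rceil$ on each extra coordinate, with a structure for every contiguous range of siblings. Each extra coordinate multiplies the space by $O(\log^{1+2\delta}n)$ and the number of subqueries by $O(\log n/\log\log n)$. Theorem 2 then gives $O(n\log^{d-2+\varepsilon}n)$ words and query time
$$O\bigl(\log\log U+(\log n/\log\log n)^{d-3}\,\Phi(k)\bigr).$$
This saves a logarithmic factor in space over [CHN], and the time bound holds in the worst case.

Two questions remain. The first is whether the factor $\log(k+2)$ in Theorem 2 can be removed; it arises only in the binary search of Lemma 7. The second is whether $O(\mathrm{polylog}\,n+k)$ time is possible with $O(n\,\mathrm{polylog}\,n)$ space in every fixed dimension.
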